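\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Extensions with a bounded product of ramified primes]{On the number of Galois extensions\\ with a bounded product of ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a number field $K$ and a finite group $G$, let $N_K(G;X)$ count the Galois extensions of $K$ with group $G$ in which the product of the ramified primes has norm at most $X$. Malle's conjecture for this ordering predicts $N_K(G;X)=X^{1+o(1)}$. For $G=S_n$, the known counts by discriminant give a lower bound with exponent $1/2+O(1/n)$. We prove that $N_K(S_n;X)\gg X^{3/4}$ for all $K$ and all $n\ge3$, and that $N_\QQ(S_n;X)\gg X^{5/6}$ for $n\ge 7$, $n\equiv1\pmod 3$. After a finite extension of the base field, we obtain the exponent $5/6$ for all $S_n$ and $A_n$ with $n\ge 9$, and the exponent $3/4-\varepsilon$ for every non-abelian finite simple group. The conjectured exponent $1$ is not reached.
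\end{abstract}

\maketitle

\section{Introduction and main results}

Number fields are usually counted in one of two ways: by discriminant, or by the product of the ramified primes. We begin with what is expected and what is known in each case.

In 2002, G.~Malle \cite{Mal} conjectured the rate of growth of the number of fields with a given Galois group and bounded discriminant. In 2005, J.~Ellenberg and A.~Venkatesh \cite{EV1} extended the question to other invariants, and in 2010 M.~M.~Wood \cite{Wood} showed that for abelian groups the product of the ramified primes has better statistical properties than the discriminant. For this invariant the expected count up to $X$ is
\begin{equation}\label{eq-conj}
X^{1+o(1)}
\end{equation}
for every non-trivial group. For the finer question of logarithmic factors, see \cite{KP}.

The product of the ramified primes divides the discriminant, so lower bounds pass from the first ordering to the second. Over $\QQ$, the theorems of H.~Davenport and H.~Heilbronn \cite{DH} and of M.~Bhargava \cite{Bh4,Bh5} thus give the lower bound in \eqref{eq-conj} for $S_3$, $S_4$ and $S_5$. Much less is known for large $n$. In 2006, Ellenberg and Venkatesh \cite{EV2} obtained the exponent $1/2+1/n^2$ for $S_n$. M.~Bhargava, A.~Shankar and X.~Wang raised it to $1/2+1/n$ in \cite{BSW1} and to $1/2+1/(n-1)$ in \cite{BSW2}. A further improvement by G.~D.~Patil \cite{Pat} is again of the form $1/2+O(1/n)$. For $A_n$, A.~Landesman, R.~Lemke Oliver and F.~Thorne \cite{LLT} obtained the exponent $1/8+O(1/n)$. This becomes $1/4+O(1/n)$ in our ordering, because the discriminants are squares.

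Another source of fields is the specialization of covers of the line. Such fields were counted by discriminant by P.~D\`ebes \cite{Deb}, J.~K\"onig \cite{Kon} and A.~Ray \cite{Ray}. In our ordering, a routine application of this technique to a cover with three branch points leads to the exponent $2/3$. We go further by specializing only at points where one or two of the branch points cause no ramification. This use of perfect powers appears, for other purposes, in the work of H.~Darmon and A.~Granville \cite{DG} and of D.~Roberts \cite{Rob}.

We do not prove the lower bound in \eqref{eq-conj}. We prove it with the exponents $3/4$ and $5/6$, which do not deteriorate as the group grows. To our knowledge these are the best exponents available for large symmetric groups.

Let us fix the notation. Throughout, $K$ is a number field of degree $d$ with ring of integers $\OO$. The letter $\pp$ denotes a non-zero prime ideal of $\OO$, and $\Nm$ is the absolute norm. The letter $\sigma$ runs over the embeddings of $K$ in $\mathbb{C}$, and $\|\alpha\|=\max_\sigma|\sigma\alpha|$. Unless stated otherwise, implied constants may depend on $K$, on the group and the cover under consideration, and on $\varepsilon>0$. Lower bounds are asserted for all sufficiently large values of $X$ or $T$.

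\begin{definition}
For a finite extension $L/K$, let $r(L)$ be the product of $\Nm\pp$ over all $\pp$ ramified in $L$. The \emph{counting function} of a finite group $G$ is
\[
N_K(G;X)=\#\{L\subset\overline{K}:\ L/K\text{ is Galois},\ \Gal(L/K)\cong G,\ r(L)\le X\}.
\]
\end{definition}

\begin{theorem}\label{thm1}
For every number field $K$ and every $n\ge3$,
\begin{equation}\label{eq-34}
N_K(S_n;X)\gg X^{3/4}.
\end{equation}
If $n\ge7$ and $n\equiv1\pmod3$, then
\begin{equation}\label{eq-56}
N_\QQ(S_n;X)\gg X^{5/6}.
\end{equation}
\end{theorem}

If the base field may be enlarged, the congruence condition disappears and many other groups can be treated.

\begin{theorem}\label{thm2}
Let $G$ be a non-cyclic finite group generated by an involution and one further element $g$. There is a number field $K_0$ such that for every number field $K\supseteq K_0$ and every $\varepsilon>0$,
\[
N_K(G;X)\gg X^{3/4-\varepsilon}.
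\]
If $g$ has order $3$, then $N_K(G;X)\gg X^{5/6}$ for all such $K$.
\end{theorem}

The first assertion applies to every non-abelian finite simple group \cite{King}. The second applies to $S_n$ and $A_n$ for all $n\ge9$ \cite{Mil}. The exponent $5/6$ is the one familiar from counting elliptic curves (see, e.g., \cite{FNT}), and it has the same origin, namely the values of $u^2-v^3$.

\section{Auxiliary lemmas}

By a \emph{three-point extension} we mean a finite Galois extension $E/K(t)$ which is unramified outside the places $t=0,1,\infty$. We denote the ramification indices at these places by $e_0,e_1,e_\infty$. The field of constants of $E$ may be larger than $K$. For $\tau\in K\setminus\{0,1\}$, let $E_\tau\subset\overline K$ be the residue field of a place of $E$ above $t=\tau$. It is Galois over $K$, and its group is a subgroup of $\Gal(E/K(t))$ defined up to conjugacy.

\begin{lemma}[{\cite[Proposition 4.2]{Beck}; see also \cite{Leg}}]\label{lm-beck}
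For a three-point extension $E/K(t)$ there is a finite set $S$ of primes with the following property. If $\tau\in K\setminus\{0,1\}$ and $\pp\notin S$, then the ramification index of $\pp$ in $E_\tau$ equals
\[
\begin{cases}
e_0/\gcd(e_0,\ord_\pp\tau), & \ord_\pp\tau>0,\\
e_1/\gcd(e_1,\ord_\pp(\tau-1)), & \ord_\pp(\tau-1)>0,\\
e_\infty/\gcd(e_\infty,\ord_\pp\tau), & \ord_\pp\tau<0,\\
1, & \text{otherwise}.
\end{cases}
\]
\end{lemma}

Remark. The cited statement concerns regular extensions. In general, apply it to $E/K'(t)$, where $K'$ is the field of constants of $E$, and add to $S$ the primes ramified in $K'/K$.

The next lemma is a standard form of Hilbert's irreducibility theorem. We include its proof because we need $c\not\equiv0,1$.

\begin{lemma}\label{lm-hilb}
Let $E/K(t)$ be a three-point extension with group $G$. There exist $c\in\OO$ and a non-empty finite set $\Sigma$ of primes not dividing $c(c-1)$ such that $\Gal(E_\tau/K)=G$ whenever $\ord_\pp(\tau-c)>0$ for all $\pp\in\Sigma$.
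\end{lemma}

\begin{proof}
Write $E=K(t)(y)$, where $y$ has a monic minimal polynomial $F\in\OO[t][Y]$. Choose a non-zero multiple $\delta\in\OO[t]$ of $t(t-1)\disc_Y F$ such that all conjugates of $y$ lie in $R[y]$, where $R=\OO[t,1/\delta]$. Then $R[y]$ is an \'etale Galois extension of $R$ with group $G$. By Hilbert's theorem there is $c\in\OO$ with $\delta(c)\ne0$ and $\Gal(E_c/K)=G$.

For each conjugacy class $C$ of $G$, Chebotarev's theorem gives a prime $\pp\nmid\delta(c)$ whose Frobenius class in $E_c$ is $C$. Let $\Sigma$ be the set of these primes. The class $C$ is the Frobenius class of the maximal ideal $(\pp,t-c)$ of $R$. Hence, if $\ord_\pp(\tau-c)>0$, the Frobenius elements of $\pp$ in $E_\tau$ also lie in $C$. So $\Gal(E_\tau/K)$ meets every conjugacy class of $G$, which no proper subgroup does.
\end{proof}

\begin{lemma}\label{lm-latt}
Let $Y\ge2$ and let $\mathfrak a$ be a non-zero ideal of $\OO$. The following bounds hold with constants depending only on $K$.
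\begin{enumerate}
\item[(a)] A residue class modulo $\mathfrak a$ contains $O(Y^d/\Nm\mathfrak a+1)$ elements with $\|\alpha\|\le Y$.
\item[(b)] The ideal $\mathfrak a$ has $O((\log Y)^d)$ generators with $\|\alpha\|\le Y$, and $O(1)$ generators with $Y\le|\sigma\alpha|\le4Y$ for all $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct elements of a residue class satisfy $\|\alpha-\alpha'\|\ge(\Nm\mathfrak a)^{1/d}$, so (a) follows by comparing volumes in $K\otimes\mathbb R$.

A non-zero $\alpha\in\OO$ with $\|\alpha\|\le Y$ satisfies $|\sigma\alpha|\ge Y^{1-d}$. So the quotient of two generators in (b) is a unit $\eta$ with $\bigl|\log|\sigma\eta|\bigr|\le d\log Y$ in the first case, and $\bigl|\log|\sigma\eta|\bigr|\le\log4$ in the second. The logarithmic embedding of the unit group has finite kernel and discrete image, and (b) follows.
\end{proof}

Let $c$ and $\Sigma$ be as in Lemma \ref{lm-hilb}, and let $m\in\{1,3\}$. For $(u,v)\in\OO^2$ put
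\[
w=u^2-v^m.
\]
Denote by $\mathcal P_m(T)$ the set of pairs $(u,v)$ for which the ideal $(vw)$ is squarefree and
\begin{gather}
|\sigma u|^2\le T,\qquad 2T\le|\sigma v|^m\le3T\qquad\text{for all }\sigma,\label{eq-box}\\
u\equiv c^{(m+1)/2},\qquad v\equiv c\pmod\pp\qquad\text{for all }\pp\in\Sigma.\label{eq-cong}
\end{gather}
Note that \eqref{eq-box} implies
\begin{equation}\label{eq-w}
T\le|\sigma w|\le4T\qquad\text{for all }\sigma.
\end{equation}

\begin{lemma}\label{lm-sieve}
We have $\#\mathcal P_m(T)\gg T^{d/2+d/m}$.
\end{lemma}

\begin{proof}
Let $z\ge2$ be an integer, to be fixed below. Let $W$ be a positive integer divisible by every prime of $\Sigma$ and by every rational prime up to $z$. Choose a residue class of $(u,v)$ modulo $W$ which satisfies \eqref{eq-cong} and has $(u,v)\equiv(0,1)$ modulo every other prime dividing $W$. Then $w\equiv c^m(c-1)$ modulo the primes of $\Sigma$, and $w\equiv-1$ modulo the others. So $vw$ is prime to $W$.

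Put $U=T^{d/2}/W^d$ and $V=T^{d/m}/W^d$. The region \eqref{eq-box} is a product of dilates of two fixed Jordan measurable sets. Hence, as $T\to\infty$, it contains $(c_1+o(1))UV$ pairs from our class, where $c_1>0$ depends only on $K$ and $m$.

If such a pair is not in $\mathcal P_m(T)$, then one of the following holds for some $\pp\nmid W$:
\[
\text{(i) } \pp\mid u \text{ and } \pp\mid v;\qquad
\text{(ii) } \pp^2\mid v;\qquad
\text{(iii) } \pp\nmid v \text{ and } \pp^2\mid w.
\]
Write $q=\Nm\pp$. In case (iii), a given $v$ leaves at most two classes of $u$ modulo $\pp^2$, because $\pp\nmid2v$. By Lemma \ref{lm-latt}(a), the numbers of pairs in the three cases and the possible ranges of $q$ are
\begin{align*}
&\text{(i)}&&O\bigl((U/q+1)(V/q+1)\bigr), && q\le(3T)^{d/m},\\
&\text{(ii)}&&O\bigl(U(V/q^2+1)\bigr), && q\le(3T)^{d/(2m)},\\
&\text{(iii)}&&O\bigl(V(U/q^2+1)\bigr), && q\le(4T)^{d/2}.
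\end{align*}
Here the constants do not depend on $W$, provided $T$ is so large that $U,V\ge1$. There are $O(x/\log x)$ primes of norm at most $x$, and $\sum_{\pp\nmid W}q^{-2}\le d/z$. So the number of excluded pairs is at most
\[
\frac{c_2\,UV}{z}+O_W\!\left((U+V)\log T+UV^{1/2}+\frac{UV}{\log T}\right),
\]
where $c_2$ depends only on $K$. Fix $z>2c_2/c_1$. The error term is $o(UV)$, so $\#\mathcal P_m(T)\ge(c_1/2+o(1))UV$.
\end{proof}

\begin{lemma}\label{lm-dist}
The set $\mathcal P_1(T)$ gives rise to $\gg T^{3d/2}$ distinct pairs of ideals $((v),(w))$. The set $\mathcal P_3(T)$ gives rise to $\gg T^{5d/6}$ distinct ideals $(w)$.
\end{lemma}

\begin{proof}
Let $m=1$. By \eqref{eq-box}, \eqref{eq-w} and Lemma \ref{lm-latt}(b), the two ideals leave $O(1)$ possibilities for $v$ and $w$. Since $u^2=v+w$, the first assertion follows from Lemma \ref{lm-sieve}.

Let $m=3$. Call $(u,v)\in\mathcal P_3(T)$ exceptional if some $(u',v')\in\mathcal P_3(T)$ with $v'^3\ne v^3$ gives the same $w$. In that case
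\[
(u-u')(u+u')=v^3-v'^3\ne0.
\]
There are $O(T^{2d/3})$ choices of $(v,v')$. For each of them, the divisor bound for ideals and Lemma \ref{lm-latt}(b) leave $O(T^\varepsilon)$ choices of $u-u'$, and these determine $u$. So there are $O(T^{2d/3+\varepsilon})=o(T^{5d/6})$ exceptional pairs. A value of $w$ comes from at most six non-exceptional pairs, and by \eqref{eq-w} an ideal comes from $O(1)$ values of $w$. Lemma \ref{lm-sieve} now gives the second assertion.
\end{proof}

For \eqref{eq-56} we need a three-point extension of $\QQ(t)$ with group $S_n$, $e_0=2$ and $e_\infty=3$. We obtain it from a Pad\'e approximation to a cube root. It is known that such approximations give covers with three branch points and are expressed by Jacobi polynomials; see \cite{PZ}. We prove the properties that we use.

Let $k\ge2$ and $n=3k+1$. Choose a non-zero $P\in\QQ[x]$ of degree at most $k$ such that, in $\QQ[[x]]$,
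\begin{equation}\label{eq-pade}
(1+x)^{1/3}P(x)-(1-x)^{1/3}P(-x)\equiv0\pmod{x^{2k+1}}.
\end{equation}
This is possible: the left-hand side is odd, so \eqref{eq-pade} imposes $k$ linear conditions on $k+1$ coefficients. Put
\[
\psi(x)=\frac{(1+x)P(x)^3}{(1-x)P(-x)^3}.
\]

\begin{lemma}\label{lm-psi}
The polynomial $(1-x^2)P(x)P(-x)$ has $2k+2$ distinct non-zero roots. In particular, $\deg P=k$, $P(0)\neq0$ and $\deg\psi=n$. The differential $d\psi/\psi$ has simple poles at these roots, a zero of order $2k$ at $x=0$, and no other zeros or poles on $\mathbb P^1$. Moreover, $\psi(0)=1$ and $\psi(\infty)=\pm1$.
\end{lemma}

\begin{proof}
Let $j=\ord_{x=0}P$, so $j\le k$. From \eqref{eq-pade} we get $\psi\equiv1\pmod{x^{2k+1-j}}$. Comparing leading coefficients gives $\psi(\infty)=\pm1$. The function $\psi$ is not constant, because its order at $x=-1$ is congruent to $1$ modulo $3$.

The poles of $d\psi/\psi$ are simple, and they lie among the non-zero roots of the polynomial $(1-x^2)P(x)P(-x)$. So there are at most $2(k-j)+2$ of them. A non-zero differential on $\mathbb P^1$ has degree $-2$, so $d\psi/\psi$ has at most $2(k-j)$ zeros, counted with multiplicity. But its order at $x=0$ is at least $2k-j$. Hence $j=0$, and equality holds in all these estimates.
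\end{proof}

\begin{lemma}\label{lm-disc}
The number $(-3)^k\disc P$ is not a square in $\QQ$.
\end{lemma}

\begin{proof}
Put $z=1/x$, $Q(z)=z^kP(1/z)$ and $\widetilde Q(z)=z^kP(-1/z)$. By Lemma \ref{lm-psi},
\[
\psi=\frac{(z+1)Q^3}{(z-1)\widetilde Q^3},\qquad
\frac{d\psi}{\psi}=\frac{\lambda\,dz}{(z^2-1)Q\widetilde Q}
\]
with a constant $\lambda\ne0$. Near a root of $Q$, a branch of $\psi^{-1/3}$ is meromorphic, and its derivative is a non-zero constant multiple of $h/Q^2$, where $h=(z-1)^{-2/3}(z+1)^{-4/3}$. A derivative has no residue, so $Q''/Q'=h'/h$ at each root of $Q$. Thus the polynomial $(z^2-1)Q''+(2z-\frac23)Q'$ vanishes at the $k$ distinct roots of $Q$. Comparing leading coefficients, we obtain
\[
(z^2-1)Q''+\left(2z-\tfrac23\right)Q'=k(k+1)Q.
\]
This is Jacobi's equation, so $Q$ is a rational multiple of the Jacobi polynomial $P_k^{(\alpha,\beta)}$ with $\alpha=-1/3$ and $\beta=1/3$ \cite[\S4.2]{Sze}. The formula of Stieltjes and Hilbert \cite[\S6.71]{Sze} states that
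\[
\disc P_k^{(\alpha,\beta)}=2^{-k(k-1)}\prod_{\nu=1}^k\nu^{\nu-2k+2}(\nu+\alpha)^{\nu-1}(\nu+\beta)^{\nu-1}(k+\nu+\alpha+\beta)^{k-\nu}.
\]
Therefore, up to a non-zero rational square, $\disc P$ equals
\begin{equation}\label{eq-disc}
\prod_{\nu=1}^k\nu^\nu\,(k+\nu)^{k-\nu}\,\bigl((3\nu-1)(3\nu+1)\bigr)^{\nu-1}.
\end{equation}

There is a prime $\ell$ with $2k<\ell\le3k+1$. For $k\le12$ one of $5,7,11,13,17,19,23,29$ will do. For $k\ge13$, use the fact that there is a prime between $x$ and $6x/5$ when $x\ge25$ \cite{Nag}. Since $\ell\ge5$, we have $\ell=3\nu\pm1$ with $\nu$ even and $\nu\le k$. No other factor in \eqref{eq-disc} is divisible by $\ell$, because $\ell>2k$ and $2\ell>3k+1$. Hence $\ell$ occurs in $(-3)^k\disc P$ to an odd power.
\end{proof}

\begin{lemma}\label{lm-cover}
Let $n=3k+1\ge7$. There is a three-point extension $E/\QQ(t)$ with group $S_n$ such that $e_0=2$, $e_1>1$ and $e_\infty=3$.
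\end{lemma}

\begin{proof}
Since $\psi(-x)=1/\psi(x)$, the function
\[
t=\frac{(\psi+1)^2}{4\psi}=1+\frac{(\psi-1)^2}{4\psi}
\]
is even. So $t=\varphi(y)$, where $y=x^2$ and $\varphi\in\QQ(y)$ has degree $n$. Let $E$ be the Galois closure of $\QQ(y)/\QQ(t)$, and let $G\subseteq S_n$ be its group.

By Lemma \ref{lm-psi}, the map $x\mapsto\psi$ has ramification index $2k+1$ at $x=0$, index $3$ at the roots of $P(x)P(-x)$, and index $1$ elsewhere. The map $\psi\mapsto t$ ramifies only at $\psi=\pm1$, and the map $x\mapsto y$ only at $x=0,\infty$. It follows that $\varphi$ is unramified outside $t=0,1,\infty$, and that its indices are as follows.
\begin{itemize}
\item Above $t=0$ they all equal $2$, except possibly for an index $1$ at $y=\infty$.
\item Above $t=1$ the index is $2k+1$ at $y=0$, and at most $2$ at the other points.
\item Above $t=\infty$ the index is $1$ at $y=1$, and $3$ at the $k$ points $y=\xi^2$ with $P(\xi)=0$.
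\end{itemize}
This gives the assertions about $e_0$, $e_1$ and $e_\infty$.

The square of an inertia generator above $t=1$ is a cycle $\gamma\in G$ of length $2k+1>n/2$. Suppose that the transitive group $G$ has blocks of size $b$ with $1<b\le n/2$. A block containing both a fixed point and a moved point of $\gamma$ is preserved by $\gamma$. It would therefore contain the whole support of $\gamma$, which is too large. So the support is a union of blocks, and $b$ divides $\gcd(2k+1,3k+1)=1$. This contradiction shows that $G$ is primitive.

A finite primitive group containing a non-trivial cycle with at least three fixed points contains the alternating group \cite[Corollary 1.3]{Jon}. So $G\supseteq A_n$ if $k\ge3$. The same holds for $k=2$, since the transitive subgroups of $S_7$ other than $A_7$ and $S_7$ have order dividing $168$ and contain no $5$-cycle.

It remains to exclude $G=A_n$. Let $F=\QQ((1/t))$ and $B=F[x]/(P)$. The map $\xi\mapsto\xi^2$ is a Galois equivariant bijection from the roots of $P$ to the triple poles of $\varphi$. In residue characteristic zero, a totally ramified cubic extension of a complete discretely valued field is generated by a cube root of a uniformizer. Hence
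\[
\QQ(y)\otimes_{\QQ(t)}F\cong F\times B[Z]/(Z^3-\pi)
\]
for some $\pi\in B^\times$. Modulo squares, the discriminant of this $F$-algebra is
\[
(\disc P)^3\,\mathrm N_{B/F}(-27\pi^2)\equiv(-3)^k\disc P.
\]
If $G=A_n$, this rational number is a square in $F$, and so in $\QQ$. This contradicts Lemma~\ref{lm-disc}.
\end{proof}

\section{The proof of the main theorems}

Both theorems are deduced from the following count of specializations.

\begin{lemma}\label{lm-main}
Let $E/K(t)$ be a three-point extension with group $G$ such that $e_0=2$, $e_1>1$ and $e_\infty>1$.
\begin{enumerate}
\item[(a)] We have $N_K(G;X)\gg X^{3/4-\varepsilon}$. If $e_1\ne e_\infty$, then $N_K(G;X)\gg X^{3/4}$.
\item[(b)] If $e_\infty=3$, then $N_K(G;X)\gg X^{5/6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $S$ from Lemma \ref{lm-beck}, and $c$ and $\Sigma$ from Lemma \ref{lm-hilb}. Let $m=1$ in case (a) and $m=3$ in case (b). For $(u,v)\in\mathcal P_m(T)$ put
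\[
\tau=\frac{u^2}{v^m},\qquad\text{so that}\qquad\tau-1=\frac{w}{v^m}.
\]
By \eqref{eq-cong}, $\tau\equiv c$ modulo every prime of $\Sigma$. Hence $\tau\ne0,1$ and $\Gal(E_\tau/K)=G$.

Since $(vw)$ is squarefree, $u$, $v$ and $w$ are pairwise coprime. We apply Lemma \ref{lm-beck} to a prime $\pp\notin S$. If $\pp\nmid uvw$, then $\pp$ is unramified in $E_\tau$. If $\pp\mid u$, then $\ord_\pp\tau$ is even, and $\pp$ is again unramified. If $\pp\mid w$, the ramification index is $e_1$. If $\pp\mid v$, the index is $e_\infty$ in case (a) and $1$ in case (b).

Consider case (a). Outside $S$, the ramified primes are exactly the divisors of $vw$. By \eqref{eq-box} and \eqref{eq-w},
\[
r(E_\tau)\le c_3T^{2d}
\]
with a constant $c_3$. The field $E_\tau$ leaves at most $2^{\#S}$ possibilities for the squarefree ideal $(vw)$, and hence $O(T^\varepsilon)$ possibilities for the pair $((v),(w))$. If $e_1\ne e_\infty$, the ramification index tells which of $v$ and $w$ a ramified prime outside $S$ divides, and only $O(1)$ possibilities remain. By Lemma \ref{lm-dist}, the number of distinct fields $E_\tau$ is $\gg T^{3d/2-\varepsilon}$ in general, and $\gg T^{3d/2}$ if $e_1\ne e_\infty$. Now take $T=(X/c_3)^{1/(2d)}$.

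In case (b), the ramified primes outside $S$ are exactly the divisors of $w$. Thus $r(E_\tau)\le c_4T^d$, and $E_\tau$ leaves at most $2^{\#S}$ possibilities for $(w)$. By Lemma \ref{lm-dist} there are $\gg T^{5d/6}$ distinct fields, and we take $T=(X/c_4)^{1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For \eqref{eq-34} we use the classical trinomial cover
\begin{equation}\label{eq-trin}
t=1-\frac{x^n}{nx-n+1},\qquad\frac{dt}{dx}=-\frac{n(n-1)x^{n-1}(x-1)}{(nx-n+1)^2}.
\end{equation}
It ramifies only at $x=1,0,\infty$, which lie above $t=0,1,\infty$ respectively. The corresponding inertia generators are a transposition, an $n$-cycle and an $(n-1)$-cycle. The Galois group over $K(t)$ is therefore doubly transitive and contains a transposition, so it is $S_n$. We have $(e_0,e_1,e_\infty)=(2,n,n-1)$, and Lemma \ref{lm-main}(a) gives \eqref{eq-34}.

The bound \eqref{eq-56} follows from Lemmas \ref{lm-cover} and \ref{lm-main}(b).
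\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $g_0$ be the given involution, let $g_\infty=g$, and define $g_1$ by $g_0g_1g_\infty=1$. None of these elements is trivial, since $G$ is not cyclic. By the Riemann existence theorem \cite[Chapter 6]{Ser}, there is a Galois extension of $\overline\QQ(t)$ with group $G$, unramified outside $0,1,\infty$, with inertia generators $g_0,g_1,g_\infty$. It is defined, together with the action of $G$, over some number field $K_0$. For each $K\supseteq K_0$ we obtain a three-point extension of $K(t)$ with group $G$ in which $e_i$ is the order of $g_i$. Lemma \ref{lm-main} completes the proof.
\end{proof}

\section{Final remarks}

\paragraph{\bf Remark 1}
The fields counted in \eqref{eq-34} are explicit. By \eqref{eq-trin}, they are splitting fields of the trinomials
\[
vx^n+w(nx-n+1),
\]
where $(vw)$ is squarefree and $v+w$ is a square. Their degree $n$ subfields have discriminant $v^{n-2}w^{n-1}$ up to a bounded factor. So they give no improvement in the count of degree $n$ fields by discriminant.

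\medskip
\paragraph{\bf Remark 2}
One can take $K_0=\QQ$ in Theorem \ref{thm2} whenever the cover is defined over $\QQ$ together with its group action. For example, J.~G.~Thompson \cite{Tho} realized the Monster $\mathbb M$ regularly over $\QQ(t)$ with three rational branch points of indices $2$, $3$ and $29$. Lemma \ref{lm-main}(b) gives the following.

\begin{corollary}
For every number field $K$ we have $N_K(\mathbb M;X)\gg X^{5/6}$.
\end{corollary}

\paragraph{\bf Remark 3}
The results also bear on Malle's original conjecture for a group of even order in its regular representation, where the predicted exponent is $2/\#G$.

\begin{corollary}
Let $G$ and $K$ be as in Theorem \ref{thm2}, with $g$ of order $3$. Then $K$ has $\gg X^{5/(6\#G)}$ Galois extensions with group $G$ whose relative discriminant has norm at most $X$.
\end{corollary}

\begin{proof}
A tamely ramified prime occurs in the discriminant with exponent less than $\#G$. The wildly ramified primes divide $\#G$ and occur with bounded exponents. So the norm of the discriminant of $L/K$ is $O(r(L)^{\#G})$.
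\end{proof}

\paragraph{\bf Remark 4}
A different choice of ramification indices does not take this argument to \eqref{eq-conj}. Removing the ramification at two branch points leaves $O(T^{d(1/e_0+1/e_\infty)})$ pairs $(u,v)$, with $r(E_\tau)$ of size $T^d$. For $e_0,e_\infty\ge2$, the sum $1/e_0+1/e_\infty$ exceeds $5/6$ only when both indices equal $2$, and then the geometric monodromy group is cyclic or dihedral.

\end{document}
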